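\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\del}{\partial}
\newcommand{\pf}{\noindent{\em Proof: }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf Plane field gradients and their normal flows}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Etnyre and Ghrist proved that a nondegenerate gradient field tangent to a
plane field on a three-manifold is a limit of nonsingular Morse-Smale
fields, and that its fixed points are the cores of an essential round
handle decomposition. We give a short proof based on the fact that the
flow normal to the plane field conserves the potential. The proof uses
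neither bifurcation theory nor Morgan's structure theorem for
Morse-Smale flows, and it needs less than nondegeneracy.

\vspace{0.1in}
\noindent{\bf keywords:} Plane fields, gradient flows, first integrals,
round handles, Morse-Smale flows.
\end{abstract}

\section{Introduction}

Let $M$ be a closed oriented Riemannian three-manifold, and let $\eta$ be
a {\em plane field} on $M$, that is, a rank two subbundle of $TM$. Every
function $\Psi:M\to\R$ has a gradient field $X=-\nabla\Psi$, but it is
rare for $X$ to lie in $\eta$. A generic section of $\eta$ vanishes along
a link, and Etnyre and Ghrist \cite{EG} discovered that when such a
section is a gradient, this link governs the topology of $M$. Their main
result, with the refinements given in the body of their paper, is the
following.\footnote{It combines Theorem 3.4, Corollary 3.5 and Lemma 4.6
of \cite{EG}; we use the numbering of the arXiv version. Orientability is
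a standing assumption there, and the boundary is tacitly empty. The terms
are explained in Definitions~\ref{def_nondeg} and~\ref{def_RHD}.}

\medskip
\noindent{\bf Theorem:} {\em
Let $\eta$ be a $C^r$ plane field on $M$, $2\leq r\leq\infty$, and let
$X$ be a nondegenerate $C^r$ gradient field tangent to $\eta$, with fixed
point set $L$.
\begin{enumerate}
\item[(A)] The components of $L$ are the cores of an essential round
handle decomposition of $M$. Each handle has the transverse index of its
core, and $X$ is transverse to the boundary of every stage.
\item[(B)] In the $C^r$ topology, $X$ lies in the boundary of the space
of nonsingular Morse-Smale fields. The approximating fields may be chosen
to have $L$, with the same indices, as their link of closed orbits.
\end{enumerate}
}

Together with the work of Morgan \cite{Mor} and Wada \cite{Wad}, this
yields the restrictions on $M$ and on the knot types in $L$ found in
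\cite{EG}.

The original proof first unfolds the saddle-node and Hopf bifurcations
that can occur along $L$, in order to exclude them. It then perturbs $X$
to a Morse-Smale field and obtains the handles from Morgan's theorem on
such fields. Finally it shows that the handles are essential, by carrying
a winding number along the unstable manifolds of $L$.

We work instead with a vector field $N$ orthogonal to $\eta$. Since $X$
lies in $\eta$,
\begin{equation}\label{eq_key}
d\Psi(N)=-\langle X,N\rangle=0 .
\end{equation}
So the flow of $N$ is a symmetry of $\Psi$, and this shortens every step.
The flow runs along $L$ and preserves the Hessian, so there are no
bifurcations to analyze. The handles can then be read off from sublevel
sets, with no dynamics. Their attaching circles are almost parallel to
$N$, hence transverse to $\eta$, and so cannot bound discs. Lastly,
$\Psi$ decreases along $X+\eps N$ exactly as fast as along $X$, which
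controls both the recurrence and the hyperbolicity of the perturbed flow.

Equation~(\ref{eq_key}) places the problem close to the theory of
integrable systems, and several of our ingredients are familiar there.
That regular levels of an integral are tori, and that its critical
circles are closed orbits, is basic to Fomenko's theory \cite{BF}; see
also \cite{GHS}. The homogeneity of a critical set along the flow is used
in \cite{EG2}. The idea of perturbing the gradient of a Bott integral
along its critical circles to get a Morse-Smale flow is due to Casasayas,
Mart\'{\i}nez Alfaro and Nunes \cite{CMN}; see \cite{MO} for the
non-Hamiltonian setting. Etnyre and Ghrist themselves use the link with
integrable fields in the converse direction, to construct examples
\cite[Theorem 4.7]{EG}. Passing from critical manifolds to handles goes
back to Bott \cite{Bot}, and for round handles \cite{Asi} to Thurston
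\cite{Thu}. What we add is the use of the normal flow in the forward
direction, and the direct proof that results.

We study the fixed points in \S\ref{sec_fix}. Parts (A) and (B) are then
proved, independently of each other, in \S\ref{sec_RH} and
\S\ref{sec_MS}. An example in \S\ref{sec_fol} concerns a separate
statement of \cite{EG} about foliations.

\subsection{Background on flows}

A closed orbit is {\em hyperbolic} if its linearized return map has no
eigenvalue of modulus one. Its {\em index} is the number of eigenvalues
of modulus greater than one. A vector field is {\em nonsingular
Morse-Smale} if its nonwandering set is a finite union of hyperbolic
closed orbits whose stable and unstable manifolds meet transversally.

Beyond elementary facts about surfaces, we quote three textbook results.
\begin{itemize}
\item {\em Poincar\'e-Hopf} \cite{Mil}: a compact surface carrying a
nonsingular line field, transverse to the boundary if there is one, has
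Euler characteristic zero.
\item {\em Sard} \cite{Hir}: the critical values of a $C^1$ map between
surfaces have measure zero.
\item {\em Stable manifolds} \cite{PdM}: for a hyperbolic closed orbit
$\kappa$ of a $C^r$ field, the sets $W^s(\kappa)$ and $W^u(\kappa)$ are
injectively immersed $C^r$ submanifolds, transverse along $\kappa$.
\end{itemize}

Throughout, the metric is smooth, so $\Psi$ is $C^{r+1}$ and the line
field $\eta^\perp$ is $C^r$. We do not assume that $\eta$ is
coorientable.

\section{The fixed point link}
\label{sec_fix}

At a point of $L$, let $Q$ denote the Hessian of $\Psi$. Thus
$Q(v,w)=-\langle DX\,v,w\rangle$, and we abbreviate $Q(v,v)$ to $Q(v)$.

\begin{dfn}\label{def_nondeg}{\em
Suppose that $L$ is a link. A point $p\in L$ is {\em transversally
hyperbolic} if the map induced by $DX$ on $T_pM/T_pL$ has no eigenvalue
on the imaginary axis. Its {\em transverse index} is then the number of
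eigenvalues with positive real part. The field $X$ is {\em nondegenerate}
\cite[Definition 2.9]{EG} if $L$ is a link with only finitely many points
that fail to be transversally hyperbolic, each of them a degeneracy of
codimension one.
}\end{dfn}

We shall use only the following consequence of nondegeneracy:
\begin{quote}
$(*)$\quad $L$ is a link, and each of its components contains a point at
which $Q$ has rank at least two.
\end{quote}

\begin{lemma}\label{lem_normal}
Each component $\kappa$ of $L$ is a closed integral curve of
$\eta^\perp$. Along $\kappa$ the function $\Psi$ is constant, the kernel
of $Q$ is $T\kappa$, and $Q$ has constant index. There is a $C^r$ section
$N$ of $\eta^\perp$ on $M$ with no zeros on $L$.
\end{lemma}
\pf
Near any point of $\kappa$, choose a unit section of $\eta^\perp$. By
(\ref{eq_key}) its local flow preserves $\Psi$. The flow is $C^2$, so it
also preserves the critical set $L$ and the Hessian $Q$. Short orbit arcs
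through points of $\kappa$ therefore lie in $\kappa$, and they are open
in $\kappa$ because $\kappa$ is a circle. Hence $\kappa$ is an integral
curve of $\eta^\perp$, and the rank and index of $Q$ are constant along
it. Since $d\Psi$ vanishes on $\kappa$, the function $\Psi$ is constant
there and $T\kappa\subset\ker Q$. Equality follows from $(*)$.

The bundle $\eta^\perp|_L=TL$ is trivial, so $\eta^\perp$ has a unit
section near $L$. Multiply it by a bump function to get $N$.
\qed

In particular, every point of $L$ is transversally hyperbolic, and the
transverse index of $\kappa$ is the index of $Q$. We call $\kappa$ a
sink, saddle or source according as this index is $0$, $1$ or $2$.

\section{Round handles from sublevel sets}
\label{sec_RH}

\begin{dfn}\label{def_RHD}{\em
A {\em round handle} of index $k$ is a solid torus $H$ with an {\em exit
set} $E\subset\del H$. The exit set is empty if $k=0$ and is all of
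$\del H$ if $k=2$. If $k=1$, it is either two annuli running once along
$H$ or one annulus running twice. A {\em round handle decomposition} is a
chain $\emptyset=M_0\subset\cdots\subset M_n=M$ in which $M_i$ arises
from $M_{i-1}$ by attaching a round handle $H_i$ along its exit set, with
the indices nondecreasing in $i$. As usual, attaching includes rounding
the corners, so that $M_i$ is $M_{i-1}\cup H_i$ with a collar added. The
decomposition is {\em essential} if the exit annuli of each index one
handle $H_i$ are homotopically nontrivial in $\del M_{i-1}$.
}\end{dfn}

We first put the critical values in order.

\begin{lemma}\label{lem_order}
There is a $C^{r+1}$ function $f$ such that $df(X)<0$ off $L$ and
$f-\Psi$ is locally constant near $L$, and for which the components of
$L$ have distinct values, with the sinks lowest and the sources highest.
\end{lemma}
\pf
For each component $\kappa$ take a bump function $\rho_\kappa$ equal to
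$1$ near $\kappa$, the supports being small and disjoint. A sink or
source is a nondegenerate circle of local extrema, so there we may take
$\rho_\kappa$ to be, on a small neighborhood of $\kappa$, a nonincreasing
function of $|\Psi-\Psi(\kappa)|$. Put
$f=\Psi+\sum t_\kappa\rho_\kappa$. The inequality $df(X)<0$ holds off $L$
for all $t_\kappa\leq0$ at the sinks and all $t_\kappa\geq0$ at the
sources. At the saddles it holds for all small $t_\kappa$, since
$d\rho_\kappa$ is supported in a compact set on which $d\Psi(X)<0$.
This is enough freedom to arrange the values as required.
\qed

Next we recall the Morse-Bott lemma. We include the usual square root
proof \cite{Pal}, since $f$ is only finitely differentiable.

\begin{lemma}\label{lem_MB}
Let $\kappa$ be a component of $L$ of index $k$. There are Euclidean
vector bundles $E^u$ and $E^s$ over $\kappa$, of ranks $k$ and $2-k$, and
a $C^{r-1}$ identification of a neighborhood of $\kappa$ with a
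neighborhood of the zero section of $E^u\oplus E^s$, under which
\[
f=f(\kappa)-|u|^2+|s|^2,\qquad u\in E^u,\ s\in E^s .
\]
\end{lemma}
\pf
As $M$ is oriented, $\kappa$ has $C^{r+1}$ tubular coordinates
$(\theta,w)\in S^1\times\R^2$. Taylor's formula gives
$f=f(\kappa)+w^TB(\theta,w)w$, with $B$ symmetric and $C^{r-1}$. By
Lemma~\ref{lem_normal}, $B_0=B(\theta,0)$ is invertible of index $k$.
Near $w=0$ the binomial series defines $R=(B_0^{-1}B)^{1/2}$, which is
self-adjoint for the form $B_0$, so that $R^TB_0R=B$. In the new
coordinate $w'=Rw$ we have $f=f(\kappa)+w'^TB_0w'$. Let $E^u$ and $E^s$
be the negative and positive eigenbundles of $B_0$, with the metrics
$-B_0$ and $B_0$.
\qed

\noindent{\em Proof of (A):}
Number the components of $L$ so that the values $c_i=f(\kappa_i)$
increase. The indices are then nondecreasing. For small $\delta>0$ set
\[
M_{i-1}=\{f\leq c_i-\delta\}\quad(1\leq i\leq n),\qquad M_n=M .
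\]
Then $M_0=\emptyset$, and $X$ is transverse to every $\del M_i$ because
$df(X)<0$ off $L$.

{\em The handles.} In the coordinates of Lemma~\ref{lem_MB} about
$\kappa_i$, let
\[
H_i=\{\,|s|^2\leq\delta,\ |u|^2\leq|s|^2+\delta\,\}.
\]
This is a solid torus in the interior of $M_i$, with core $\kappa_i$. It
meets $M_{i-1}$ in the set $E_i$ where $|u|^2=|s|^2+\delta$. For index
$0$ this set is empty, and for index $2$ it is $\del H_i$. For index $1$
it is two annuli running once along $H_i$, or one running twice,
according as the line bundle $E^u$ is trivial or not. So $H_i$ is a round
handle of the right index, attached along its exit set.

Let $W$ be the closure of $M_i\setminus(M_{i-1}\cup H_i)$. It contains no
critical point of $f$. The boundary of $M_{i-1}\cup H_i$ consists of part
of a level of $f$ and the face $F=H_i\cap\{|s|^2=\delta\}$. Patch the
radial field $-s\,\del_s$ near $F$ to $X$ elsewhere, and smooth the
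result. This gives a field that strictly decreases $f$ on $W$ and
strictly decreases $|s|$ along $F$. Each of its orbits in $W$ runs from
$\del M_i$ to $\del(M_{i-1}\cup H_i)$, crossing each once. Thus $W$ is a
collar.

{\em The handles are essential.} Let $H_i$ have index $1$, and let
$\gamma$ be the core of an exit annulus, a component of
$\{s=0,\ |u|^2=\delta\}$. In local coordinates $(\theta,u,s)$, the curve
$\gamma$ is tangent to the continuous field $\del_\theta$. Along
$\kappa_i$ this field is orthogonal to $\eta$, by Lemma~\ref{lem_normal}.
Hence $\gamma$ is transverse to $\eta$ when $\delta$ is small.

Since $\eta$ contains $X$, it is transverse to $\del M_{i-1}$ and cuts
out a nonsingular line field on that surface. This line field is
transverse to $\gamma$. If the simple closed curve $\gamma$ were
null-homotopic in $\del M_{i-1}$, it would bound a disc there,
contradicting the Poincar\'e-Hopf theorem.
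\qed

\section{Nearby Morse-Smale flows}
\label{sec_MS}

With $N$ as in Lemma~\ref{lem_normal} and $\eps\neq0$, put
$Y_\eps=X+\eps N$. The two summands are orthogonal and have no common
zero, so $Y_\eps$ is nonsingular. Each component of $L$ is a closed orbit
of $Y_\eps$, and by (\ref{eq_key}),
\begin{equation}\label{eq_lyap}
d\Psi(Y_\eps)=-|X|^2 .
\end{equation}

\begin{lemma}\label{lem_hyp}
Each component $\kappa$ of $L$ is a hyperbolic closed orbit of $Y_\eps$,
with index equal to that of $Q$.
\end{lemma}
\pf
Let $\phi^t$ be the flow of $Y_\eps$, let $\tau$ be the period of
$\kappa$, and fix $p\in\kappa$. By (\ref{eq_lyap}),
\[
\Psi(\phi^\tau x)-\Psi(x)=-\int_0^\tau|X(\phi^tx)|^2\,dt .
\]
Comparing terms of second order at $x=p$ gives
\[
Q(D\phi^\tau v)-Q(v)=-2\int_0^\tau|DX(D\phi^tv)|^2\,dt,
\qquad v\in T_pM .
\]
The right side is negative unless $v\in\ker DX=T_p\kappa$. So the
linearized return map $P$ on $T_pM/T_p\kappa$ satisfies $Q(Pv)<Q(v)$ for
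all $v\neq0$.

This is Lyapunov's criterion for hyperbolicity. Indeed, a complex
eigenvector $v+iw$ with eigenvalue of modulus one would give
$Q(Pv)+Q(Pw)=Q(v)+Q(w)$, which is impossible. Iterating $P$ and $P^{-1}$
shows that $Q$ is positive definite on the contracting subspace and
negative definite on the expanding one, so the indices agree.
\qed

Only transversality remains. We use Smale's level-by-level argument
\cite{Sma}, which is especially easy here because the levels are tori.

\begin{prop}\label{prop_trans}
The field $Y_\eps$ is a $C^r$ limit of nonsingular Morse-Smale fields
that agree with it near $L$ and have no closed orbits outside $L$.
\end{prop}
\pf
We consider only fields $Y$ that agree with $Y_\eps$ near $L$ and satisfy
$d\Psi(Y)<0$ off $L$. These conditions survive small perturbations
supported in a given compact subset of $M\setminus L$. Such a field is
nonsingular. Since $\Psi$ strictly decreases off $L$, every point outside
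$L$ is wandering, and an orbit outside $L$ can run from $\kappa'$ to
$\kappa$ only if $\Psi(\kappa')>\Psi(\kappa)$. By Lemma~\ref{lem_hyp}, it
suffices to make $W^u(\kappa')$ transverse to $W^s(\kappa)$ for all such
pairs.

Start with $Y=Y_\eps$ and treat the critical values $c$ below the maximum
in decreasing order. Let $\Sigma$ be a regular level of $\Psi$ just above
$c$. It is closed and orientable, and by (\ref{eq_key}) it carries the
line field $\eta^\perp$, so it is a union of tori. After a small
perturbation we may assume that $Y$ is $C^\infty$ near $\Sigma$. Each
torus $T\cong\R^2/\Z^2$ of $\Sigma$ then has a thin flow box
$T\times[0,a]\subset\{\Psi>c\}$, with $C^{r+1}$ coordinates in which
$Y=\del_t$. In this box replace $Y$ by
\[
\del_t+\beta(t)\,v,\qquad v\in\R^2,
\]
where $\beta$ is a smooth bump function on $(0,a)$ with integral $1$. The
change is $C^r$ small when $v$ is small. An orbit that enters the box at
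$(x,0)$ now leaves at $(x+v,a)$, and it never returns.

Suppose that $\Psi(\kappa')>\Psi(\kappa)=c$. Let $U\subset T$ be the
trace of $W^u(\kappa')$ on $T\times\{0\}$, and let $S\subset T$ be the
trace of $W^s(\kappa)$ on $T\times\{a\}$. Neither depends on $v$. The
invariant manifolds are transverse along all orbits through the box if
and only if $U+v$ is transverse to $S$. This is automatic unless $U$ and
$S$ are both curves. In that case it says that $v$ is a regular value of
\[
S\times U\to\R^2/\Z^2,\qquad (y,x)\mapsto y-x .
\]
By Sard's theorem, almost every $v$ works for all pairs
$(\kappa',\kappa)$ at once. Choose such a small $v$ in each torus. Every
orbit from $\kappa'$ to $\kappa$ crosses $\Sigma$, so these pairs are now
transverse. They remain so, because all later perturbations are supported
in $\{\Psi<c\}$.
\qed

\noindent{\em Proof of (B):}
As $\eps\to0$, the fields $Y_\eps$ converge to $X$ in the $C^r$ topology.
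By Lemma~\ref{lem_hyp} and Proposition~\ref{prop_trans}, $X$ is therefore
a limit of nonsingular Morse-Smale fields whose indexed link of closed
orbits is $L$. It is not itself such a field, since it vanishes at a
minimum of $\Psi$. Hence it lies in the boundary.
\qed

\section{An example within a foliation}
\label{sec_fol}

Theorem 5.2 of \cite{EG} states that if $\eta$ is tangent to a foliation
and contains a nondegenerate gradient field, then $M$ fibers over the
circle. The main theorem does not depend on this statement. Choosing the
normal flow first produces an example which shows that the statement
needs a further hypothesis.

\begin{ex}{\em
Let $\pi:M\to G$ be the unit tangent bundle of a closed oriented
hyperbolic surface of genus $g\geq2$. The weak stable foliation of the
geodesic flow is smooth and transverse to the circle fibers. Give $M$ a
metric in which fibers and leaves are orthogonal, and let
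$\Psi=h\circ\pi$ for a Morse function $h$ on $G$. As $\Psi$ is constant
on the fibers, its gradient is tangent to the leaves. The fixed points
form the fibers over the critical points of $h$, and all of them are
transversally hyperbolic. So the gradient is nondegenerate.

Suppose that $M$ fibered over $S^1$, with connected fiber $F$. The class
of a circle fiber of $\pi$ is nontrivial and central in $\pi_1(M)$. It is
torsion in $H_1(M)$, because the Euler number is nonzero, and so it lies
in $\pi_1(F)$. A closed orientable surface whose fundamental group has
nontrivial center is a torus, which forces $b_1(M)\leq3$. But
$b_1(M)=2g\geq4$.
}\end{ex}

This leaves the question of exactly which three-manifolds carry a
nondegenerate gradient field tangent to a foliation.

\begin{thebibliography}{CMN98}

\bibitem[Asi75]{Asi} D. Asimov, Round handles and non-singular
Morse-Smale flows, {\em Ann. of Math.} 102 (1975), 41--54.

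\bibitem[BF04]{BF} A. V. Bolsinov and A. T. Fomenko, {\em Integrable
Hamiltonian Systems: Geometry, Topology, Classification}, Chapman \&
Hall/CRC, 2004.

\bibitem[Bot54]{Bot} R. Bott, Nondegenerate critical manifolds,
{\em Ann. of Math.} 60 (1954), 248--261.

\bibitem[CMN98]{CMN} J. Casasayas, J. Mart\'{\i}nez Alfaro and A. Nunes,
Knots and links in integrable Hamiltonian systems, {\em J. Knot Theory
Ramifications} 7 (1998), 123--153.

\bibitem[EG99a]{EG} J. Etnyre and R. Ghrist, Gradient flows within plane
fields, {\em Comment. Math. Helv.} 74 (1999), 507--529;
arXiv:math/9904180.

\bibitem[EG99b]{EG2} J. Etnyre and R. Ghrist, Stratified integrals and
unknots in inviscid flows, arXiv:math/9905009.

\bibitem[GHS23]{GHS} H. Geiges, J. Hedicke and M. Sa\u{g}lam,
Bott-integrable Reeb flows on 3-manifolds, arXiv:2302.07701.

\bibitem[Hir76]{Hir} M. Hirsch, {\em Differential Topology}, Springer,
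1976.

\bibitem[MO14]{MO} J. Mart\'{\i}nez-Alfaro and R. Oliveira, Integrable
systems on $S^3$, {\em Publ. Mat.}, Extra volume (2014), 333--352.

\bibitem[Mil65]{Mil} J. Milnor, {\em Topology from the Differentiable
Viewpoint}, University Press of Virginia, 1965.

\bibitem[Mor79]{Mor} J. Morgan, Non-singular Morse-Smale flows on
3-dimensional manifolds, {\em Topology} 18 (1979), 41--53.

\bibitem[Pal63]{Pal} R. Palais, Morse theory on Hilbert manifolds,
{\em Topology} 2 (1963), 299--340.

\bibitem[PdM82]{PdM} J. Palis and W. de Melo, {\em Geometric Theory of
Dynamical Systems}, Springer, 1982.

\bibitem[Sma61]{Sma} S. Smale, On gradient dynamical systems,
{\em Ann. of Math.} 74 (1961), 199--206.

\bibitem[Thu76]{Thu} W. Thurston, Existence of codimension-one
foliations, {\em Ann. of Math.} 104 (1976), 249--268.

\bibitem[Wad89]{Wad} M. Wada, Closed orbits of non-singular Morse-Smale
flows on $S^3$, {\em J. Math. Soc. Japan} 41 (1989), 405--413.

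\end{thebibliography}

\end{document}
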